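\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\small

\title{\bf Inequalities for the volume of cylinders circumscribed about symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize We show that every symmetric convex body $K$ in $\R^n$, $n\gr 2$, lies in a cylinder of volume less than $\sqrt n\,|K|$, and that the factor $\sqrt n$ is asymptotically exact. In dimensions $3$, $7$ and $23$ we find the best constant and all the extremal bodies. In $\R^3$ the constant is the golden ratio, and it is attained only by affinely regular dodecahedra. Ellipsoids are not extremal in any dimension. Equivalently, we obtain sharp lower bounds for the outer radius of the unit ball of a normed space with respect to its Holmes--Thompson isoperimetrix.
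\end{abstract}

\section{Introduction}

Two classical inequalities compare a symmetric convex body $K$ in $\R^n$, $n\gr 2$, with the cylinders that contain it. The smallest such cylinder with generators parallel to $\xi\in S^{n-1}$ has volume $\gamma_K(\xi)\,|K|$, where
\begin{equation}\label{eq:def}
\gamma_K(\xi)=\frac{|K\cap\R\xi|\;|P_{\xi^\perp}(K)|}{|K|}.
\end{equation}
The first inequality (see Macbeath \cite{Macbeath}, Rogers and Shephard \cite{RS1}) is
\begin{equation}\label{eq:RS}
1\ls\gamma_K(\xi)\ls n,
\end{equation}
and both values are attained, by the cube and the cross-polytope respectively. The second (see Rogers and Shephard \cite{RS2}, Petty \cite{Petty71}) is
\begin{equation}\label{eq:Petty}
\max_{\xi\in S^{n-1}}\gamma_K(\xi)\gr \beta_n:=\frac{2\omega_{n-1}}{\omega_n},
\end{equation}
with equality for ellipsoids. Here $\omega_n=|B_2^n|$, and $\beta_n\sim\sqrt{2n/\pi}$.

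These results give both extreme values of $\max\gamma_K$ and the least value of $\min\gamma_K$. We study the remaining problem, which concerns the smallest of all cylinders containing $K$. Set
\begin{equation}
\gamma(K)=\min_{\xi\in S^{n-1}}\gamma_K(\xi),\qquad
\gamma_n=\sup\{\gamma(K): K \text{ a symmetric convex body in }\R^n\}.
\end{equation}
The problem is to find $\gamma_n$ and the extremal bodies. Without symmetry the answer is $n$, attained by the simplex. In the plane, cylinders are parallelograms, and it is classical that $\gamma_2=4/3$ (see \cite{Petty55}, \cite{PS}). In Minkowski geometry the same problem asks for the least possible outer radius of a unit ball with respect to its Holmes--Thompson isoperimetrix. The extreme values of these radii, and their relation to cylinders, have been studied by Martini and Mustafaev (see \cite{Mus04}, \cite{MM11}, \cite{MM12}, \cite{Mus23}). As far as we know, the problem was open for every $n\gr 3$, and the available estimates placed $\gamma_n$ between the orders $\sqrt n$ and $n$.

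Our upper bound involves the constant
\begin{equation}\label{eq:delta}
\delta_n=\sqrt{n+2}-\frac{2}{1+\sqrt{n+2}}=\frac{2+(n-1)\sqrt{n+2}}{n+1},
\end{equation}
which is smaller than $\sqrt n$ for $n\gr 2$. A \emph{maximal equiangular system} is a set $U=-U$ of $n(n+1)$ unit vectors in $\R^n$ such that $|\langle u,v\rangle|=1/\sqrt{n+2}$ whenever $u,v\in U$ and $u\neq\pm v$. For a finite spanning set $U=-U\subset S^{n-1}$ we write
\begin{equation}
K_U=\{x\in\R^n:\langle x,u\rangle\ls 1\text{ for all }u\in U\}.
\end{equation}

\begin{theorem}\label{th:main}
Let $K$ be a symmetric convex body in $\R^n$, $n\gr 2$. Then
\begin{equation}\label{eq:main}
\min_{\xi\in S^{n-1}}|K\cap\R\xi|\;|P_{\xi^\perp}(K)|\ls\delta_n\,|K|.
\end{equation}
Equality holds if and only if $K$ is a linear image of a polytope $K_U$, where $U$ is a maximal equiangular system and all facets of $K_U$ have the same area.
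\end{theorem}

Maximal equiangular systems are known to exist for $n=2,3,7,23$. In these dimensions we obtain a complete solution.

\begin{theorem}\label{th:exact}
We have
\begin{equation}
\gamma_3=\frac{1+\sqrt5}{2},\qquad \gamma_7=\frac52,\qquad \gamma_{23}=\frac{14}{3}.
\end{equation}
In each case there is exactly one extremal body up to linear maps. For $n=3$ it is the regular dodecahedron, and for $n=7$ and $n=23$ it is a polytope with $56$ and $552$ facets respectively.
\end{theorem}

We do not determine $\gamma_n$ exactly in the other dimensions, but we find its asymptotic behavior. We also show that, in contrast with \eqref{eq:Petty}, ellipsoids are never extremal.

\begin{theorem}\label{th:lower}
For every $n\gr 2$ we have $\gamma_n>\beta_n$. Moreover, for an absolute constant $C>0$,
\begin{equation}\label{eq:asym}
\sqrt n-Cn^{0.2625}\ls\gamma_n<\sqrt n.
\end{equation}
\end{theorem}

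The number $\delta_n$ comes from the theory of projection constants. K\"onig and Tomczak-Jaegermann \cite{KT} stated that it bounds the absolute projection constant $\lambda(X)$ of every $n$-dimensional real normed space $X$. A complete proof was given by Der\c{e}gowska and Lewandowska \cite{DL}, using an inequality of Bukh and Cox \cite{BC}. The next result explains why the same number appears here.

\begin{theorem}\label{th:lambda}
If $X_K$ is the normed space with unit ball $K$, then $\gamma(K)\ls\lambda(X_K)$.
\end{theorem}

Turning to Minkowski geometry, let $B$ be a symmetric convex body in $\R^n$. The normalized Holmes--Thompson isoperimetrix of $X_B$ (see \cite[Chapter 5]{Thompson}) and the outer radius of $B$ are
\begin{equation}\label{eq:iso}
\widehat I_B=\frac{\omega_n}{\omega_{n-1}|B^\circ|}\,\Pi(B^\circ)\qquad\text{and}\qquad
R(B,\widehat I_B)=\min\{t>0:B\subseteq t\widehat I_B\},
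\end{equation}
where $\Pi$ denotes the projection body. For ellipsoids one has $\widehat I_B=B$.

\begin{theorem}\label{th:HT}
For every symmetric convex body $B$ in $\R^n$, $n\gr 2$,
\begin{equation}
R(B,\widehat I_B)\gr\frac{\beta_n}{\delta_n}>\sqrt{\frac2\pi}.
\end{equation}
The first bound is attained for $n=2,3,7,23$, and $\sqrt{2/\pi}$ is the best constant valid in all dimensions. For $n=3$ the minimum is $3(\sqrt5-1)/4$, attained only by affinely regular icosahedra. In every dimension $n\gr 2$ some unit ball $B$ lies in the interior of $\widehat I_B$.
\end{theorem}

The upper bounds are proved in Section 4. We put $K$ in Petty's minimal surface area position \cite{Petty61}, which Giannopoulos and Papadimitrakis \cite{GP} used to estimate hyperplane projections. We then choose the direction of the cylinder at random according to the surface area measure of $K$. The average width in such a direction is determined by the volume and the surface area, and the average projection is controlled by the Bukh--Cox inequality.

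Section 3 computes $\gamma(K)$ for a class of polytopes, and Section 5 uses this computation to prove Theorem \ref{th:lower}. In Section 6 we deduce Theorem \ref{th:HT} and give a version of \eqref{eq:main} in higher codimension. A few open questions are recorded along the way.

\section{Notation and background}

The space $\R^n$ carries the standard inner product $\langle\cdot,\cdot\rangle$, with norm $\|\cdot\|_2$, unit ball $B_2^n$ and unit sphere $S^{n-1}$. The uniform probability measure on the sphere is $\sigma$. We write $|\cdot|$ for volume in the appropriate dimension, $\#$ for cardinality, and $P_F$ for the orthogonal projection onto a subspace $F$. We set $\sgn 0=0$. Standard facts about convex bodies can be found in \cite{Schneider}.

Since $\beta_n=2\Gamma(\frac n2+1)/\big(\sqrt\pi\,\Gamma(\frac{n+1}2)\big)$, the strict log-convexity of $\Gamma$ gives
\begin{equation}\label{eq:beta}
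\sqrt{2n/\pi}<\beta_n<\sqrt{2(n+1)/\pi},\qquad n\gr 1.
\end{equation}

\medskip

\noindent{\bf 2.1. Convex bodies and projections}. A convex body $K$ is symmetric if $K=-K$. We denote its norm by $\|\cdot\|_K$, its support function by $h_K$, its polar body by $K^\circ$, and its surface area measure by $S_K$. The total mass of $S_K$ is the surface area $S(K)$. We have
\begin{equation}\label{eq:cauchy}
|K|=\frac1n\int_{S^{n-1}}h_K\,dS_K,\qquad
h_{\Pi K}(\xi)=|P_{\xi^\perp}(K)|=\frac12\int_{S^{n-1}}|\langle\xi,v\rangle|\,dS_K(v)
\end{equation}
for $\xi\in S^{n-1}$. If $S_K$ has finite support, then $K$ is a polytope, and $S_K$ assigns to each facet normal the area of the facet.

Let $\nu_K$ be the image of the probability measure $h_K\,dS_K/(n|K|)$ under the map $v\mapsto v/h_K(v)$. It is supported on the boundary of $K^\circ$. Equivalently, $\nu_K$ is the distribution of the gradient of $\|\cdot\|_K$ at a uniform random point of $K$.

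\medskip

\noindent{\bf 2.2. Circumscribed cylinders}. A cylinder with direction $\xi$ is a set $Z=A+[0,t\xi]$, where $t>0$ and $A$ is a compact convex subset of a hyperplane not parallel to $\xi$. Its volume is $t\,|P_{\xi^\perp}(Z)|$.

If $Z$ contains the symmetric body $K$, then $t\gr|K\cap\R\xi|$, and so $|Z|\gr\gamma_K(\xi)|K|$. Equality is obtained by cutting $K+\R\xi$ with two parallel hyperplanes that support $K$ at the endpoints of $K\cap\R\xi$. Hence $\gamma(K)$ is the minimum of $|Z|/|K|$ over all cylinders $Z\supseteq K$. In particular, it is invariant under $GL(n)$.

By \eqref{eq:cauchy} we may also write
\begin{equation}\label{eq:F}
\gamma(K)=\min_{x\neq0}\frac{F_K(x)}{\|x\|_K},\qquad
F_K(x):=\frac1{|K|}\int|\langle x,v\rangle|\,dS_K(v)=n\int|\langle x,y\rangle|\,d\nu_K(y).
\end{equation}
For $n=1$ we take \eqref{eq:F} as the definition, so that $\gamma(B_2^n)=\beta_n$ for all $n\gr1$.

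\medskip

\noindent{\bf 2.3. Minimal surface area position}. We call a probability measure $\mu$ on $S^{n-1}$ isotropic if
\begin{equation}\label{eq:isotropic}
\int\langle x,v\rangle^2\,d\mu(v)=\frac{\|x\|_2^2}{n}\qquad\text{for all }x\in\R^n.
\end{equation}
Among the images of a convex body under $SL(n)$ there is one of least surface area. By a theorem of Petty \cite{Petty61} (see also \cite{GP}), if $K$ is such an image, then $S_K/S(K)$ is isotropic.

\medskip

\noindent{\bf 2.4. Equiangular lines}. The uniform probability measure on a maximal equiangular system $U$ is isotropic. Indeed, the matrix $M=\frac1{\#U}\sum_{u\in U}u\otimes u$ has trace $1$, and
\[
\operatorname{tr}M^2=\frac{2}{n(n+1)}+\Big(1-\frac{2}{n(n+1)}\Big)\frac1{n+2}=\frac1n,
\]
which forces $M=I/n$.

For $n=7$ and $n=23$ a maximal equiangular system exists, it is unique up to orthogonal maps, and its symmetry group is transitive on its vectors. This is the existence, uniqueness and transitivity of the regular two-graphs on $28$ and $276$ points; see \cite{Seidel} and \cite{GS}.

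The next inequality is due to Bukh and Cox \cite{BC}; see also \cite{DL}. We include the short proof because we need the case of equality.

\begin{lemma}\label{lem:BC}
Let $\mu$ be an even isotropic probability measure on $S^{n-1}$, $n\gr2$. Then
\begin{equation}\label{eq:BC}
n\iint|\langle u,v\rangle|\,d\mu(u)\,d\mu(v)\ls\delta_n.
\end{equation}
If equality holds, then $\mu$ is the uniform measure on a maximal equiangular system.
\end{lemma}

\begin{proof}
Put $s=\sqrt{n+2}$, $\varphi=1/s$ and $m_j=\iint|\langle u,v\rangle|^j\,d\mu\,d\mu$. By isotropy $m_2=1/n$. The tensors $A=\int u^{\otimes4}d\mu$ and $A_0=\int u^{\otimes4}d\sigma$ satisfy $\langle A,A_0\rangle=\|A_0\|^2=\frac3{n(n+2)}$. Therefore $m_4=\|A\|^2\gr3\varphi^2/n$.

For $0\ls t\ls1$ we have
\begin{equation}\label{eq:poly}
(t-\varphi)^2\gr\frac{(t^2-\varphi^2)^2}{(1+\varphi)^2},
\end{equation}
with equality only for $t=\varphi$ and $t=1$. Taking $t=|\langle u,v\rangle|$ and integrating, we obtain
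\[
\frac1n+\varphi^2-2\varphi m_1\gr\frac{m_4-2\varphi^2/n+\varphi^4}{(1+\varphi)^2}
\gr\frac{\varphi^2}{(1+\varphi)^2}\Big(\frac1n+\varphi^2\Big).
\]
Since $1+n\varphi^2=2(s^2-1)/s^2$, this gives
\[
nm_1\ls\frac{(1+n\varphi^2)(1+2\varphi)}{2\varphi(1+\varphi)^2}=\frac{(s-1)(s+2)}{s+1}=\delta_n.
\]

Suppose that equality holds. By \eqref{eq:poly} and continuity, $|\langle u,v\rangle|\in\{\varphi,1\}$ for all $u,v$ in the support of $\mu$. If $u$ is in the support and $w=\mu(\{u,-u\})$, then \eqref{eq:isotropic} with $x=u$ reads $w+(1-w)\varphi^2=1/n$. Thus $w=\frac2{n(n+1)}$. Since $\mu$ is even, its support consists of $n(n+1)$ points of equal mass.
\end{proof}

\section{Cylinders about polytopes with facets of equal area}

Let $U=-U$ be a finite subset of $S^{n-1}$ that spans $\R^n$. A point $u\in U$ satisfies one of the inequalities defining $K_U$ with equality and all the others strictly. So $U$ is exactly the set of facet normals of $K_U$. The following lemma computes $\gamma(K_U)$ for all the polytopes that we need.

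\begin{lemma}\label{lem:poly}
Assume that
\begin{enumerate}
\item[{\rm(i)}] all facets of $K_U$ have the same area;
\item[{\rm(ii)}] there is a number $a$ such that $\frac1{\#U}\sum_{v\in U}\sgn(\langle u,v\rangle)\,v=au$ for every $u\in U$.
\end{enumerate}
Then, for any $u\in U$,
\begin{equation}
\gamma(K_U)=na=\frac n{\#U}\sum_{v\in U}|\langle u,v\rangle|.
\end{equation}
\end{lemma}

\begin{proof}
Write $K=K_U$. Since $h_K=1$ on $U$, we have $S(K)=n|K|$. By (i) and (ii), for every $x\in\R^n$ and $u\in U$,
\[
F_K(x)=\frac n{\#U}\sum_{v\in U}|\langle x,v\rangle|
\gr\frac n{\#U}\sum_{v\in U}\sgn(\langle u,v\rangle)\langle x,v\rangle=na\,\langle x,u\rangle,
\]
with equality for $x=u$. In particular $a>0$. Maximizing over $u$ gives $F_K(x)\gr na\|x\|_K$. As $\|u\|_K=1$, the result follows from \eqref{eq:F}.
\end{proof}

\noindent{\it Note.} Suppose that a group of orthogonal maps acts transitively on $U$. Then (i) holds, and it is enough to check (ii) for one vector $u$. The sum in (ii) is fixed by the stabilizer of $u$. Hence (ii) holds whenever this stabilizer fixes only the multiples of $u$.

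\begin{proposition}\label{prop:ETF}
If $U$ is a maximal equiangular system and all facets of $K_U$ have the same area, then $\gamma(K_U)=\delta_n$.
\end{proposition}

\begin{proof}
Let $s=\sqrt{n+2}$. For $u,v\in U$ with $v\neq\pm u$ we have $\sgn(\langle u,v\rangle)=s\langle u,v\rangle$. Using isotropy, and correcting for the two terms $v=\pm u$, we get
\[
\frac n{\#U}\sum_{v\in U}\sgn(\langle u,v\rangle)\,v=su-\frac{2(s-1)}{n+1}\,u=\delta_nu.
\]
So Lemma \ref{lem:poly} applies with $na=\delta_n$.
\end{proof}

\section{The smallest circumscribed cylinder}

\begin{proof}[\bf Proof of Theorem \ref{th:main}]
By linear invariance we may assume that $K$ has minimal surface area. Then $\mu=S_K/S(K)$ is even and isotropic. Define
\[
H(u)=\frac{S(K)}{n|K|}\,h_K(u)\qquad\text{and}\qquad G(u)=n\int|\langle u,v\rangle|\,d\mu(v).
\]
By \eqref{eq:cauchy} and Lemma \ref{lem:BC},
\begin{equation}\label{eq:means}
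\int H\,d\mu=1\qquad\text{and}\qquad\int G\,d\mu\ls\delta_n.
\end{equation}
For every $u\in S^{n-1}$ we have $|K\cap\R u|\ls2h_K(u)$ and $|P_{u^\perp}(K)|=\frac{S(K)}{2n}G(u)$. Therefore
\begin{equation}\label{eq:pointwise}
\gamma(K)\ls\gamma_K(u)\ls H(u)\,G(u).
\end{equation}
We take square roots, integrate with respect to $\mu$, and apply the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:CS}
\gamma(K)\ls\Big(\int\sqrt{HG}\,d\mu\Big)^2\ls\int H\,d\mu\int G\,d\mu\ls\delta_n.
\end{equation}
This is \eqref{eq:main}.

Now assume that $\gamma(K)=\delta_n$. Then equality holds in \eqref{eq:BC}, so $\mu$ is the uniform measure on a maximal equiangular system $U$. Thus $K$ is a polytope whose facets have equal areas and whose set of facet normals is $U$. The function $G$ is constant on $U$, so it equals $\delta_n$ there. From \eqref{eq:pointwise} we get $H\gr1$ on $U$, and then \eqref{eq:means} gives $H=1$ on $U$. Hence $h_K$ is constant on $U$, which means that $K$ is a dilate of $K_U$. The converse is Proposition \ref{prop:ETF}.
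\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:exact}]
By \eqref{eq:delta}, $\delta_3=(1+\sqrt5)/2$, $\delta_7=5/2$ and $\delta_{23}=14/3$. In view of Theorem \ref{th:main}, it suffices to know that in these dimensions a maximal equiangular system exists, is unique up to orthogonal maps, and has a transitive symmetry group. Transitivity makes the facets of $K_U$ congruent. For $n=7$ and $n=23$ these facts were recalled in Section 2.4.

Let $n=3$. The twelve vertices of a regular icosahedron inscribed in $S^2$ form such a system, and the corresponding $K_U$ is a regular dodecahedron. For uniqueness, write an arbitrary system as $\{\pm u_0,\ldots,\pm u_5\}$, with signs chosen so that $\langle u_0,u_i\rangle=1/\sqrt5$ for $i\gr1$. The cosine of the angle between the projections of two of $u_1,\ldots,u_5$ onto $u_0^\perp$ is
\[
\frac{\pm1/\sqrt5-1/5}{4/5}=\frac{\pm\sqrt5-1}{4}\in\Big\{\cos\frac{2\pi}5,\ \cos\frac{4\pi}5\Big\}.
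\]
So the five projections are the vertices of a regular pentagon. This determines the system up to an orthogonal map.
\end{proof}

\noindent{\it Note.} By the proof of Lemma \ref{lem:poly}, a smallest cylinder about the regular dodecahedron is the right prism whose bases contain two opposite faces. For $n=2$ the same argument recovers $\gamma_2=\delta_2=4/3$, with the regular hexagon as extremal body.

\medskip

Next we compare $\gamma(K)$ with the projection constant. Recall that $\lambda(X)$ is the supremum, over all Banach spaces $Y$ containing $X$ isometrically, of the infimum of the norms of the projections from $Y$ onto $X$. Formula \eqref{eq:F} says that $\nu_K$ is a Pietsch measure showing that the $1$-summing norm of the identity of $X_K$ is at most $n/\gamma(K)$. The rest of the proof is the standard trace duality argument (see \cite{GG}).

\begin{proof}[\bf Proof of Theorem \ref{th:lambda}]
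Embed $X_K$ isometrically in $C(K^\circ)$ by $Jx=\langle x,\cdot\rangle$. Let $Q:C(K^\circ)\to X_K$ be a bounded linear map with $QJ=I$. It is enough to show that $\|Q\|\gr\gamma(K)$.

By the Riesz representation theorem there are a finite measure $m$ on $K^\circ$ and an integrable map $z:K^\circ\to\R^n$ such that $Qf=\int fz\,dm$. For $y'\in K^\circ$, the functional $f\mapsto\langle Qf,y'\rangle$ has norm $\int|\langle z(y),y'\rangle|\,dm(y)$, and this is at most $\|Q\|$. Taking the trace in $QJ=I$ and using \eqref{eq:F}, we obtain
\[
n=\int\langle z(y),y\rangle\,dm(y)\ls\int\|z(y)\|_K\,dm(y)
\ls\frac n{\gamma(K)}\iint|\langle z(y),y'\rangle|\,dm(y)\,d\nu_K(y')\ls\frac{n\|Q\|}{\gamma(K)}.\qedhere
\]
\end{proof}

Together with the bound $\lambda(X)\ls\delta_n$ of \cite{DL}, this gives a second proof of the inequality \eqref{eq:main}.

\begin{question}
Is there a dimension $n\gr4$, other than $7$ and $23$, in which $\gamma_n$ equals the maximal projection constant of $n$-dimensional real spaces?
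\end{question}

\section{Lower bounds in all dimensions}

We use two families of polytopes. The first one does better than the Euclidean ball in every dimension $n\gr5$.

\begin{proposition}\label{prop:subsets}
Let $N=n+1$, and let $k\gr1$ be an integer with $k^2\ls N$ and $2k<N$. Then
\begin{equation}\label{eq:subsets}
\gamma_n\gr2k\,\frac{N-1}{N}\prod_{j=1}^{k-1}\frac{N-k-j}{N-k+j}.
\end{equation}
\end{proposition}

\begin{proof}
Identify $\R^n$ with the hyperplane $\{x\in\R^N:\sum x_i=0\}$. For a $k$-element set $A\subset\{1,\ldots,N\}$ let $v_A=\mathbf 1_A-\frac kN(1,\ldots,1)$. With $\theta=k^2/N$ we have
\[
\langle v_A,v_B\rangle=\#(A\cap B)-\theta,\qquad\|v_A\|_2^2=\frac{k(N-k)}N.
\]
Let $U$ consist of the vectors $\pm v_A/\|v_A\|_2$. The group generated by the coordinate permutations and $-I$ is transitive on $U$. The permutations that preserve $A$ fix only the multiples of $v_A$ in our hyperplane. So Lemma \ref{lem:poly} applies.

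Fix $A$ and choose $B$ uniformly at random. The variable $\langle v_A,v_B\rangle$ has mean zero. Since $\theta\ls1$, it is negative only when $A\cap B=\emptyset$, and then it equals $-\theta$. Its mean absolute value is therefore $2\theta\binom{N-k}k/\binom Nk$. Thus
\[
\gamma(K_U)=\frac{2nk}{N-k}\prod_{i=0}^{k-1}\frac{N-k-i}{N-i},
\]
which is the right-hand side of \eqref{eq:subsets}.
\end{proof}

The second family gives the correct leading constant. Finite fields were used by K\"onig \cite{Konig} to produce spaces with large projection constants. The idea of placing sign patterns on sets that pairwise share at most one point is taken from the Steiner frames of Fickus, Mixon and Tremain \cite{FMT}.

\begin{proposition}\label{prop:lines}
Let $q$ be a prime and let $2\ls k\ls q$. There is a symmetric polytope $K$ in $\R^{kq}$ such that
\begin{equation}
\gamma(K)\gr k\Big(1-\frac1q\Big).
\end{equation}
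\end{proposition}

\begin{proof}
Fix $A\subseteq\mathbb F_q$ with $\#A=k$, and index the coordinates by $A\times\mathbb F_q$. Call the graph over $A$ of an affine function $\ell:\mathbb F_q\to\mathbb F_q$ a line. There are $q^2$ lines, each with $k$ points. Every point lies on $q$ lines, and two distinct lines share at most one point.

Let $U$ be the set of all vectors $k^{-1/2}\sum_{p\in L}\varepsilon_pe_p$, where $L$ is a line and $\varepsilon_p=\pm1$. This set spans $\R^{kq}$. Sign changes and the coordinate permutations $(a,b)\mapsto(a,b+\ell(a))$ generate a group that is transitive on $U$.

We check condition (ii) of Lemma \ref{lem:poly} at $u=k^{-1/2}\mathbf 1_L$, splitting the sum $\sum_v\sgn(\langle u,v\rangle)v$ according to the line $L'$ that supports $v$. The part with $L'=L$ is supported on $L$ and invariant under permutations of $L$, so it is a multiple of $u$. A line disjoint from $L$ contributes $0$. A line with $L\cap L'=\{p\}$ contributes $2^kk^{-1/2}e_p$. Each $p\in L$ lies on exactly $q-1$ lines of the last kind, so the total is a multiple of $u$.

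There are $k(q-1)$ lines that meet $L$ in exactly one point, and $|\langle u,v\rangle|=1/k$ for the vectors $v$ supported on them. Lemma \ref{lem:poly} now gives
\[
\gamma(K_U)\gr kq\cdot\frac{k(q-1)}{q^2}\cdot\frac1k=k\Big(1-\frac1q\Big).\qedhere
\]
\end{proof}

To reach the remaining dimensions we take $\ell_1$-sums.

\begin{lemma}\label{lem:sum}
Let $K_i\subset\R^{n_i}$, $i=1,2$, be symmetric convex bodies, and let $K$ be the unit ball of the norm $\|x_1\|_{K_1}+\|x_2\|_{K_2}$ on $\R^{n_1}\times\R^{n_2}$. Then
\begin{equation}
\frac{n_1+n_2}{\gamma(K)}\ls\frac{n_1}{\gamma(K_1)}+\frac{n_2}{\gamma(K_2)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $(Z_1,Z_2)$ be uniformly distributed in $K$, and let $Y_i$ be the gradient of $\|\cdot\|_{K_i}$ at $Z_i$. Then $Y=(Y_1,Y_2)$ has distribution $\nu_K$. Given $Z_2$, the point $Z_1$ is uniform in a dilate of $K_1$. So $Y_1$ has distribution $\nu_{K_1}$, and likewise $Y_2$ has distribution $\nu_{K_2}$.

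Since $(Y_1,-Y_2)$ has the same distribution as $Y$, the triangle inequality gives $\mathbb E|\langle x_i,Y_i\rangle|\ls\mathbb E|\langle x,Y\rangle|$ for every $x=(x_1,x_2)$. By \eqref{eq:F},
\[
\|x\|_K\ls\sum_{i=1}^2\frac{n_i}{\gamma(K_i)}\,\mathbb E|\langle x_i,Y_i\rangle|
\ls\Big(\frac{n_1}{\gamma(K_1)}+\frac{n_2}{\gamma(K_2)}\Big)\frac{F_K(x)}{n_1+n_2},
\]
and the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:lower}]
We begin with \eqref{eq:asym}. The upper bound follows from Theorem \ref{th:main}, because
\[
\sqrt{n+2}-\sqrt n=\frac2{\sqrt n+\sqrt{n+2}}<\frac2{1+\sqrt{n+2}}.
\]
For the lower bound we may assume that $n$ is large. Baker, Harman and Pintz \cite{BHP} proved that $[x-x^{0.525},x]$ contains a prime for all large $x$. So the least prime $q\gr\sqrt n$ satisfies $q=\sqrt n+O(n^{0.2625})$. Write $n=kq+r$ with $0\ls r<q$; then $2\ls k\ls q$. Let $K$ be the $\ell_1$-sum of the polytope of Proposition \ref{prop:lines} and $B_2^r$, the second summand being omitted if $r=0$. By Lemma \ref{lem:sum} and \eqref{eq:beta},
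\[
\frac n{\gamma(K)}\ls\frac{q^2}{q-1}+\sqrt{\frac{\pi r}2}\ls\sqrt n+O(n^{0.2625}).
\]
This proves \eqref{eq:asym}.

It remains to show that $\gamma_n>\beta_n$. For $n=2$ and $n=3$ we have $4/3>4/\pi$ and $(1+\sqrt5)/2>3/2$.

For $n=4$, take unit vectors $w_1,w_2,w_3\in\R^2$ with sum zero, and let $U=\{\pm w_i\otimes w_j\}\subset\R^2\otimes\R^2$. The symmetries of the triangle $w_1w_2w_3$, acting on the two factors separately, generate with $-I$ a transitive group. The reflection that fixes $w_1$ may be applied in either factor, and only the multiples of $w_1\otimes w_1$ are fixed by both of these maps. By Lemma \ref{lem:poly},
\[
\gamma(K_U)=4\Big(\frac23\Big)^2=\frac{16}9>\frac{16}{3\pi}=\beta_4.
\]

Let $n\gr5$ and $N=n+1$. By \eqref{eq:beta} it is enough to prove that $\gamma_n^2>2N/\pi$. For $6\ls N\ls17$ we use \eqref{eq:subsets} with $k=2$, which gives $\gamma_n\gr4(N-3)/N$. So we need $8\pi(N-3)^2>N^3$. This holds for $N=6$ and $N=17$, since $72\pi>216$ and $1568\pi>4913$. It then holds in between, because $(N-3)^2/N^3$ increases on $[6,9]$ and decreases on $[9,17]$.

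For $N\gr18$ take $k=\lfloor\sqrt{N/2}\rfloor\gr3$, and put $M=N-k\gr k^2$. We use the inequality $\log(a/b)\ls(a-b)/\sqrt{ab}$, valid for $a\gr b>0$. For $1\ls j<k$ it yields
\[
\log\frac{M+j}{M-j}\ls\frac{2j}{\sqrt{M^2-j^2}}\ls\frac{2j}{M-1}.
\]
Also $\log\frac N{N-1}\ls\frac1{M-1}$. Adding these bounds, we get
\[
\log\frac N{N-1}+\sum_{j=1}^{k-1}\log\frac{M+j}{M-j}\ls\frac{k^2-k+1}{N-k-1}\ls\frac{k^2}N.
\]
The last step is equivalent to $k^2(k+1)\ls N(k-1)$, which holds because $N\gr2k^2$ and $k\gr3$. Hence \eqref{eq:subsets} gives $\gamma_n\gr2ke^{-k^2/N}$. The number $t=2k^2/N$ satisfies $\frac9{16}\ls\frac{k^2}{(k+1)^2}<t\ls1$, and $te^{-t}$ is increasing on $[0,1]$. Consequently
\[
\gamma_n^2\gr2N\,te^{-t}>2N\cdot\frac9{16}\,e^{-9/16}>2N\cdot0.32>\frac{2N}\pi.\qedhere
\]
\end{proof}

\begin{question}
The estimates above give $16/9\ls\gamma_4\ls1.870$, $2\ls\gamma_5\ls2.098$ and $16/7\ls\gamma_6\ls2.307$. What are the exact values? In particular, is $\gamma_6=16/7$?
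\end{question}

\section{The isoperimetrix and projections of higher codimension}

\begin{proof}[\bf Proof of Theorem \ref{th:HT}]
Since $|B^\circ\cap\R\xi|=2/h_B(\xi)$, the definitions \eqref{eq:def} and \eqref{eq:iso} give
\[
\frac{h_{\widehat I_B}(\xi)}{h_B(\xi)}=\frac{\gamma_{B^\circ}(\xi)}{\beta_n},
\qquad\text{and hence}\qquad R(B,\widehat I_B)=\frac{\beta_n}{\gamma(B^\circ)}.
\]
The lower bounds follow from Theorem \ref{th:main}, from \eqref{eq:beta}, and from $\delta_n<\sqrt n$. The cases of equality follow from Theorem \ref{th:exact} and the note after its proof, since $\beta_3=3/2$ and the polar of a regular dodecahedron is a regular icosahedron. Finally, the infimum of $R(B,\widehat I_B)$ in dimension $n$ is $\beta_n/\gamma_n$. By Theorem \ref{th:lower} this is less than $1$ for every $n\gr2$, and it tends to $\sqrt{2/\pi}$.
\end{proof}

For a $k$-dimensional subspace $E$, the inequality of Rogers and Shephard \cite{RS1} bounds $|K\cap E|\,|P_{E^\perp}(K)|$ by $\binom nk|K|$, which is of order $n^k|K|$ for fixed $k$. Iterating Theorem \ref{th:main} shows that a suitable choice of $E$ halves the exponent.

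\begin{theorem}\label{th:higher}
Let $K$ be a symmetric convex body in $\R^n$ and let $1\ls k\ls n-1$. Then $K$ is contained in a linear image $Z$ of a product $[-1,1]^k\times L$, where $L\subset\R^{n-k}$ is a symmetric convex body, such that
\begin{equation}\label{eq:higher}
|Z|\ls\delta_n\delta_{n-1}\cdots\delta_{n-k+1}\,|K|.
\end{equation}
In particular, some $k$-dimensional subspace $E$ satisfies $|K\cap E|\,|P_{E^\perp}(K)|<n^{k/2}|K|$.
\end{theorem}

\begin{proof}
By Section 2.2 and Theorem \ref{th:main}, after a volume preserving linear map we have $K\subseteq[-1,1]\times K'$, where $K'\subset\R^{n-1}$ is symmetric and $2|K'|\ls\delta_n|K|$. Applying the same argument to $K'$ and continuing, we obtain \eqref{eq:higher} after $k$ steps.

Let $E$ be the subspace spanned by the cubical factor of $Z$. All non-empty sections of $Z$ parallel to $E$ are translates of $Z\cap E$. Hence
\[
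|K\cap E|\,|P_{E^\perp}(K)|\ls|Z\cap E|\,|P_{E^\perp}(Z)|=|Z|<n^{k/2}|K|.\qedhere
\]
\end{proof}

\noindent{\it Note.} For $k=n-1$ the body $Z$ is a parallelotope. Thus every symmetric convex body $K$ in $\R^3$ lies in a parallelepiped of volume at most $\frac23(1+\sqrt5)|K|<2.158\,|K|$. Earlier estimates for circumscribed parallelotopes, based on John's ellipsoid, are given in \cite{PS}.

\begin{question}
For the Euclidean ball the ratio $|K\cap E|\,|P_{E^\perp}(K)|/|K|$ equals $\omega_k\omega_{n-k}/\omega_n$. So the order $n^{k/2}$ in Theorem \ref{th:higher} is optimal when $k$ is fixed. Can $n^{k/2}$ be replaced by $(Cn/k)^{k/2}$ for all $k$, with an absolute constant $C$?
\end{question}

\end{document}
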